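\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\F{{\mathcal F}}
\def\E{{\mathcal E}}
\newcommand{\lt}{{L^2(\R)}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[STFT phase retrieval on lattices]{STFT phase retrieval on lattices:\\ two windows and redundancy four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice samples of a single spectrogram never determine all functions in $\lt$ up to a global phase. Four windows are known to suffice, and the smallest known number of samples per unit area is eight. We improve both numbers. First, we prove that two windows suffice, which is optimal. On any lattice of density at least $17$ one can take the Gaussian and almost any time-frequency shift of it. Second, on every lattice of covolume $n\in\N$ we construct $4n+10$ Schwartz windows that do phase retrieval, so that the number of samples per unit area can be arbitrarily close to four. Both results hold on the larger space $M^\infty$, where at least $4n$ windows are necessary at covolume $n$.
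\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\lt$ with window $g\in\lt$ is
$$
V_gf(x,\omega)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi it\omega}\,dt .
$$
In ptychography and related applications one observes only the modulus of $V_gf$, and only on a discrete set, typically a lattice $\Lambda=A\Z^2$ of density $D(\Lambda)=|\det A|^{-1}$. Such data cannot determine all $f\in\lt$ up to a global phase, whatever the window and the lattice. This was shown for the Gaussian by Alaifari and Wellershoff \cite{AW}, and for arbitrary windows by Grohs and Liehr \cite{GL}.

Grohs, Liehr and Rathmair \cite{GLR} overcame the obstruction by using several windows. They proved that four combinations of the first two Hermite functions give uniqueness as soon as $D(\Lambda)\ge4$. Sun and Zhou \cite{SZ} recently lowered the threshold to $D(\Lambda)\ge2$, and showed that on rectangular lattices this is sharp for those windows. Chen, Lu, Sun and Zhao \cite{CLSZ} obtained uniqueness with two compactly supported windows, but only for signals whose support has no long gaps. If the lattice structure is given up, a single Gaussian window is enough. One can then sample on three perturbed lattices which approach each other at infinity \cite{GLR2} or, by a probabilistic construction of de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}, on a separated set.

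The cost of a scheme with $m$ windows on a lattice $\Lambda$ can be measured by $m$ itself, or by the \emph{redundancy} $mD(\Lambda)$, the number of samples per unit area. To our knowledge, the best values available for the whole of $\lt$ are $m=4$ and $mD(\Lambda)=8$. We show that
\begin{quote}\centering\itshape
the least number of windows is two, and the redundancy can be made arbitrarily close to four.
\end{quote}

\subsection{Contributions}

We write $f\sim h$ if $f=\tau h$ for a unimodular constant $\tau$. Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and $\pi(x,\omega)g(t)=e^{2\pi i\omega t}g(t-x)$. For a Schwartz window the STFT extends to tempered distributions, and $M^\infty\supseteq\lt$ denotes the space of those $f\in\mathcal S'(\R)$ for which $V_\varphi f$ is bounded. For such $f$, the function $V_gf$ is bounded for every $g\in\mathcal S(\R)$.

\begin{definition}
The pair $(\{g_1,\dots,g_m\},\Lambda)$ \emph{does phase retrieval} on a class $\mathcal C$ if any $f,h\in\mathcal C$ with $|V_{g_j}f|=|V_{g_j}h|$ on $\Lambda$ for all $j$ satisfy $f\sim h$.
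\end{definition}

A vector $\xi\in\R^2$ is \emph{Diophantine} if there are $c,\gamma>0$ such that $\dist(m\cdot\xi,\Z)\ge c|m|^{-\gamma}$ for all $m\in\Z^2\setminus\{0\}$. Almost every vector is Diophantine. By Liouville's inequality, so is $(\sqrt2,\sqrt3)^T$.

\begin{theorem}\label{thm:two}
Let $A\in\mathrm{GL}_2(\R)$ satisfy $|\det A|^{-1}\ge17$, and let $\xi$ be Diophantine. Then $(\{\varphi,\pi(A\xi)\varphi\},A\Z^2)$ does phase retrieval on $M^\infty$, and in particular on $\lt$.
\end{theorem}

By \cite{GL}, the number of windows cannot be reduced. For a fixed $v\ne0$, the vector $A^{-1}v$ is Diophantine for almost every $A$. Hence the single pair $\{\varphi,\pi(v)\varphi\}$ works for almost every lattice of density at least $17$. Some arithmetic hypothesis is needed. If $m\cdot\xi\in\Z$ for some $m\in\Z^2\setminus\{0\}$, then $A\Z^2\cup A(\xi+\Z^2)$ lies on equidistant parallel lines, and the counterexamples of \cite{AW} apply.

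Since $|V_{\pi(v)\varphi}f(z)|=|V_\varphi f(z+v)|$, the theorem also gives explicit periodic counterparts, in dimension one, of the separated sets in \cite{DGLT}.

\begin{corollary}
Every $f\in\lt$ is determined up to a global phase by the values of $|V_\varphi f|$ on $\frac15\Z^2\cup\frac15\big((\sqrt2,\sqrt3)^T+\Z^2\big)$.
\end{corollary}

We turn to the redundancy. In $\C^d$, a generic family of $4d-4$ vectors does phase retrieval \cite{CEHV}, and the factor four cannot be improved \cite{HMW}. The next two theorems are an analogue for Gabor systems.

\begin{theorem}\label{thm:four}
Let $n\in\N$, and let $\Lambda$ be a lattice of density $1/n$. There is a family $\mathcal G$ of $4n+10$ Schwartz functions such that $(\mathcal G,\Lambda)$ does phase retrieval on $M^\infty$, and in particular on $\lt$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Lambda$ be a lattice of rational density, and let $g_1,\dots,g_m\in\mathcal S(\R)$. If $(\{g_1,\dots,g_m\},\Lambda)$ does phase retrieval on $M^\infty$, then $mD(\Lambda)\ge4$.
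\end{theorem}

The redundancy in Theorem \ref{thm:four} is $4+10/n$. For Schwartz windows and lattices of rational density, the infimum of the redundancy on $M^\infty$ is therefore exactly four.

\begin{remark}
Two questions remain open. First, the two optima are reached by different constructions. The constant $17$ comes from our method, and we do not know whether two windows suffice at every density above $2$. Second, we have not proved the lower bound four on $\lt$ itself. There we only have the bound $mD(\Lambda)\ge2$ of Remark \ref{rem:L2}.
\end{remark}

\subsection{Terminology and notation}

We identify $\R^2$ with $\C$, write $dA$ for area measure, and put $\T=\R/\Z$. The Fourier transform is $\hat u(\zeta)=\int u(p)e^{-2\pi i\zeta\cdot p}\,dp$, and the \emph{spectrum} of $u$ is the support of $\hat u$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the lattice and on $\xi$, but not on the parameter $n$ of Sections \ref{sec:fock} and \ref{sec:two}. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

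Every lattice $\Lambda$ equals $S(\alpha\Z\times\Z)$ with $S\in\mathrm{SL}_2(\R)$ and $\alpha=1/D(\Lambda)$. The metaplectic operator $\mu$ of $S$ is an automorphism of $\mathcal S(\R)$, $\lt$ and $M^\infty$, and $|V_{\mu g}\mu f(Sz)|=|V_gf(z)|$; see \cite[Section 9.4]{G}. In Theorems \ref{thm:four} and \ref{thm:lower} we may thus assume that $\Lambda=\alpha\Z\times\Z$.

\subsection{Outline}

Section \ref{sec:fock} introduces a space of exponential series in Fock space. Its key property is that the distance to it can be estimated from phaseless lattice samples. Section \ref{sec:torus} treats a finite-dimensional phase retrieval problem for trigonometric polynomials. Section \ref{sec:two} combines the two and proves Theorem \ref{thm:two}. Section \ref{sec:four} is independent of these and contains the proofs of Theorems \ref{thm:four} and \ref{thm:lower}.

\section{Preliminaries on Fock spaces}\label{sec:fock}

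\subsection{Basic properties and sampling}

For $\alpha>0$, the Fock space $\F_\alpha$ is the Hilbert space of entire functions with
$$
\|F\|_\alpha^2=\frac\alpha\pi\int_\C|F(z)|^2e^{-\alpha|z|^2}\,dA(z)<\infty .
$$
The monomials $e_j^\alpha(z)=\alpha^{j/2}z^j/\sqrt{j!}$, $j\ge0$, form an orthonormal basis. Expanding in these bases and applying the Cauchy--Schwarz inequality gives
\begin{gather}
|F(z)|\le\|F\|_\alpha e^{\alpha|z|^2/2},\qquad |F'(z)|\le(1+|z|)\|F\|_1e^{|z|^2/2},\label{eq:point}\\
|\langle F,G\rangle_1|\le\|F\|_{1/2}\|G\|_2 .\label{eq:dual}
\end{gather}
If $F$ is entire and $|F(z)|\le e^{\alpha|z|^2/2}$, the definition of the norm yields
\begin{equation}\label{eq:mult}
\|FG\|_{\alpha+\beta}\le(1+\alpha/\beta)^{1/2}\|G\|_\beta .
\end{equation}
The operators $T_wF(z)=e^{\bar wz-|w|^2/2}F(z-w)$ are unitary on $\F_1$. The functions $k_w=T_w1$ satisfy $\langle F,k_w\rangle_1=F(w)e^{-|w|^2/2}$.

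The Bargmann transform $B$ is a linear injection of $M^\infty$ into the space of entire functions, and $|Bf(z)|=|V_\varphi f(\bar z)|e^{\pi|z|^2/2}$; see \cite{G}. We also need the classical density theorems.

\begin{theorem}[Lyubarskii, Seip, Wallst\'en; see \cite{SW}]\label{thm:seip}
Let $Z\subseteq\C$ be a shifted lattice of density $D$.
\begin{enumerate}[i)]
\item If $D>\alpha/\pi$, then $\sum_{z\in Z}|F(z)|^2e^{-\alpha|z|^2}$ is comparable to $\|F\|_\alpha^2$ for $F\in\F_\alpha$.
\item If $D<\alpha/\pi$, then the functions $e^{\alpha\bar wz-\alpha|w|^2/2}$, $w\in Z$, form a Riesz sequence in $\F_\alpha$.
\end{enumerate}
\end{theorem}

\subsection{A space of exponential series}

Fix a lattice $L\subseteq\C$ of covolume $\pi/2$ and put $\Gamma=2L$. Then
\begin{equation}\label{eq:gamma}
\Gamma=\{\nu\in\C:\ \im(\bar\nu\lambda)\in\pi\Z\text{ for all }\lambda\in L\}.
\end{equation}
In particular, $k_\nu$ is real on $L$ for every $\nu\in\Gamma$. Let $\E$ be the closed span of $\{k_\nu\}_{\nu\in\Gamma}$ in $\F_1$, so that $\E^\perp$ consists of the functions that vanish on $\Gamma$. Distances to $\E$ are taken in $\F_1$.

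The following observation is the starting point of the proof of Theorem \ref{thm:two}. The identity \eqref{eq:janssen} behind it is a special case of Janssen's representation of the Gabor frame operator \cite{J}.

\begin{lemma}\label{lem:positive}
For every $P\in\F_1$,
$$
\dist(P,\E)^2\asymp\sum_{\lambda\in L}|P(\lambda)|^2e^{-|\lambda|^2}-2\sum_{\nu\in\Gamma}|P(\nu)|^2e^{-|\nu|^2}.
$$
Consequently, if $P,Q\in\F_1$ and $|P|=|Q|$ on $L$, then $\dist(P,\E)\asymp\dist(Q,\E)$.
\end{lemma}

\begin{proof}
For $Z\in\{L,\Gamma\}$, the operator $S_ZP=\sum_{w\in Z}\langle P,k_w\rangle_1k_w$ is bounded and self-adjoint. The right-hand side above equals $\langle SP,P\rangle_1$ with $S=S_L-2S_\Gamma$. Since
$$
\int_\C e^{-|w|^2+\bar wz}e^{2i\im(\bar\nu w)}\,dA(w)=\pi e^{-|\nu|^2+\bar\nu z},
$$
Poisson summation and \eqref{eq:gamma} give
\begin{equation}\label{eq:janssen}
\sum_{\lambda\in L}e^{-|\lambda|^2+\bar\lambda z}=2\sum_{\nu\in\Gamma}e^{-|\nu|^2+\bar\nu z}.
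\end{equation}
This says that $S1=0$. For $\nu\in\Gamma$, the operator $T_\nu$ permutes each of the families $\{k_w\}_{w\in L}$ and $\{k_w\}_{w\in\Gamma}$ up to signs, so it commutes with $S$. Hence $Sk_\nu=0$, and $S$ vanishes on $\E$.

Let $P^\perp$ be the orthogonal projection of $P$ onto $\E^\perp$. As $P^\perp$ vanishes on $\Gamma$,
$$
\langle SP,P\rangle_1=\langle SP^\perp,P^\perp\rangle_1=\sum_{\lambda\in L}|P^\perp(\lambda)|^2e^{-|\lambda|^2}.
$$
By Theorem \ref{thm:seip} i), this is comparable to $\|P^\perp\|_1^2$.
\end{proof}

Let $\sigma$ be the modified Weierstrass function of $\Gamma$. It is entire, it has simple zeros exactly on $\Gamma$, and $|\sigma(z)|e^{-|z|^2/4}$ is $\Gamma$-periodic \cite[Propositions 3.4 and 3.5]{GrLy}. We normalize it by $\sigma'(0)=1$.

\begin{lemma}\label{lem:approx}
Let $P\in\F_1$.
\begin{enumerate}[i)]
\item We have $\dist(P,\E)^2\lesssim\sum_{j\ge0}|\langle P,\sigma e_j^{1/2}\rangle_1|^2$.
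\item Let $n\in\N$ and $r=4\sqrt n$. If $\|P\|_1\le1$ and $|P(z)|\le2^ne^{|z|^2/4}$, then there is a function $\tilde P=\sum_{\nu\in\Gamma,\,|\nu|\le r}p_\nu k_\nu$ with $|p_\nu|\lesssim1$ and
$$
\|P-\tilde P\|_1\lesssim\dist(P,\E)+e^{-n}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $Q\in\E^\perp$ the quotient $Q/\sigma$ is entire, and $\|Q/\sigma\|_{1/2}\lesssim\|Q\|_1$. Indeed, outside small discs around the points of $\Gamma$ we have $|\sigma(z)|\asymp e^{|z|^2/4}$. On the disc around $\nu$, the weight $e^{-|z|^2/2}$ is comparable to $|e^{-\bar\nu z/2+|\nu|^2/4}|^2$, so by subharmonicity the integral over the disc is dominated by the integral over a surrounding annulus.

Thus $Q=\sum_jc_j\sigma e_j^{1/2}$ with $\|c\|_{\ell^2}\lesssim\|Q\|_1$, and the series converges in $\F_1$ by \eqref{eq:mult}. The claim follows by taking the supremum of $|\langle P,Q\rangle_1|$ over the unit ball of $\E^\perp$.

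ii) Put $\gamma(z)=\sigma(z)/z$. The system $\{T_\nu\gamma\}_{\nu\in\Gamma}$ is biorthogonal to $\{k_\nu\}_{\nu\in\Gamma}$, and
$$
|T_\nu\gamma(z)|e^{-|z|^2/2}\lesssim e^{-|z-\nu|^2/4}.
$$
Both systems are Bessel sequences, by Schur's test. With $p_\nu=\langle P,T_\nu\gamma\rangle_1$, the formula $\Pi P=\sum_\nu p_\nu k_\nu$ therefore defines a bounded projection onto $\E$. Hence $|p_\nu|\lesssim1$ and $\|P-\Pi P\|_1\lesssim\dist(P,\E)$. Moreover,
$$
|p_\nu|\lesssim2^n\int_\C e^{-|z|^2/4}e^{-|z-\nu|^2/4}\,dA(z)\lesssim2^ne^{-|\nu|^2/8}.
$$
It follows that $\sum_{|\nu|>r}|p_\nu|\lesssim2^ne^{-r^2/9}\le e^{-n}$, so we may discard these terms.
\end{proof}

\section{Phase retrieval for trigonometric polynomials}\label{sec:torus}

This section contains the only use of the Diophantine condition. A trigonometric polynomial on $\T^2$ has \emph{degree at most $d$} if its frequencies $m$ satisfy $|m|_\infty\le d$.

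\begin{proposition}\label{prop:torus}
For every Diophantine $\xi$ there is a constant $C$ with the following property. Let $a,b$ be trigonometric polynomials of degree at most $d$, where $d\ge2$, and suppose that
\begin{equation}\label{eq:torus}
\big|a(\theta)\overline{a(\rho-\theta)}-b(\theta)\overline{b(\rho-\theta)}\big|\le\varepsilon,\qquad\theta\in\T^2,\ \rho\in\{0,\xi\}.
\end{equation}
Then $|\hat a(m)\hat b(m')-\hat a(m')\hat b(m)|\le d^{Cd}\varepsilon$ for all $m,m'\in\Z^2$.
\end{proposition}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:remez}
There is an absolute constant $C_0\ge1$ such that every $b$ of degree at most $d$ with $\|b\|_\infty=1$ satisfies
$$
|\{\theta\in\T^2:|b(\theta)|<\beta\}|\le C_0\beta^{1/(4d)},\qquad\beta>0 .
$$
\end{lemma}

\begin{proof}
For a trigonometric polynomial $p$ of degree at most $d$ in one variable and a set $E\subseteq\T$ of positive measure, the Tur\'an--Nazarov inequality \cite{N} states that $\|p\|_\infty\le(C/|E|)^{2d}\sup_E|p|$, with $C$ absolute. So the set where $|p|<\beta^{1/2}\|p\|_\infty$ has measure at most $C\beta^{1/(4d)}$.

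Let $|b(s_0,t_0)|=1$. Apply this estimate first to $b(\cdot,t_0)$, and then to $b(s,\cdot)$ for each $s$ with $|b(s,t_0)|\ge\beta^{1/2}$. Fubini's theorem gives the claim.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\xi$ be Diophantine. There is a constant $C$ such that for every $d\ge2$ there is an integer $J\le d^C$ with
$$
|\hat p(m)|\le2\max_{0\le j<J}|p(\theta+j\xi)|
$$
for all $p$ of degree at most $d$, all $m\in\Z^2$ and all $\theta\in\T^2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the minimum of $\dist(m\cdot\xi,\Z)$ over $0<|m|_\infty\le2d$, and take $J=\lceil(2d+1)^2/\Delta\rceil$. Expanding the square and summing the geometric series, we obtain
$$
\frac1J\sum_{j=0}^{J-1}|p(\theta+j\xi)|^2\ge\sum_m|\hat p(m)|^2-\frac1{2J\Delta}\Big(\sum_m|\hat p(m)|\Big)^2\ge\frac12\sum_m|\hat p(m)|^2 .\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:torus}}

By symmetry and homogeneity we may assume that $\|a\|_\infty\le\|b\|_\infty=1$. Write \eqref{eq:torus} at the point $-\theta$. Multiply the inequality for $\rho=0$ by $|a(\theta+\xi)|$ and the one for $\rho=\xi$ by $|a(\theta)|$. Eliminating $a(-\theta)$ gives
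\begin{equation}\label{eq:step}
|b(-\theta)|\,\big|a(\theta+\xi)b(\theta)-a(\theta)b(\theta+\xi)\big|\le2\varepsilon .
\end{equation}

Let $J$ be as in Lemma \ref{lem:orbit}, and put $\beta=(4C_0J)^{-4d}$. By Lemma \ref{lem:remez}, the set where $|b|<\beta$ has measure at most $1/(4J)$. Hence there is a point $\theta_0$ with $|b(\pm(\theta_0+j\xi))|\ge\beta$ for $0\le j<J$. By \eqref{eq:step}, the quotient $a/b$ changes by at most $2\varepsilon\beta^{-3}$ in each step along $\theta_0,\theta_0+\xi,\dots,\theta_0+(J-1)\xi$.

With $\tau=a(\theta_0)/b(\theta_0)$ and $p=a-\tau b$, we conclude that $|p|\le2J\varepsilon\beta^{-3}$ at these $J$ points. Lemma \ref{lem:orbit} then gives $|\hat p(m)|\le4J\varepsilon\beta^{-3}$. Therefore
$$
|\hat a(m)\hat b(m')-\hat a(m')\hat b(m)|=|\hat p(m)\hat b(m')-\hat p(m')\hat b(m)|\le8J\beta^{-3}\varepsilon,
$$
and $8J\beta^{-3}\le d^{Cd}$ for a suitable $C$. \qed

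\section{Spectrogram sampling with two windows}\label{sec:two}

As in \cite{GLR,SZ}, the aim is to show that the Wronskian $W$ of two Bargmann transforms $F,H$ vanishes. With two windows the data do not directly provide any zeros of $W$. Instead we multiply $F$ and $H$ by a polynomial $G$ that brings $FG$ close to $\E$, and show that this forces $WG^2$ to be small. The comparison of determinants that concludes the proof is modelled on the interpolation determinants of transcendence theory \cite{La}. The idea of representing $H/F$ as a quotient of exponential series was suggested by results on the extension of maps from a curve to an ambient surface \cite{Se}. Neither reference is used in the proofs.

\subsection{An estimate for the Wronskian}

Let $\omega_1,\omega_2$ be a basis of $L$, let $\xi$ be Diophantine, and put $v=\xi_1\omega_1+\xi_2\omega_2$. Enumerate $\Gamma$ by $\nu_m=\pm2(m_2\omega_1-m_1\omega_2)$, $m\in\Z^2$, where the sign is that of $\im(\bar\omega_1\omega_2)$. Then
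\begin{equation}\label{eq:phase}
\im(\bar\nu_mv)=\pi\,m\cdot\xi .
\end{equation}

\begin{proposition}\label{prop:wronskian}
For every $\kappa>0$ there is a constant $C_\kappa$ with the following property. Let $n\in\N$, and let $P,Q\in\F_1$ have norm at most $1$ and satisfy $|P(z)|,|Q(z)|\le2^ne^{|z|^2/4}$. If $|P|=|Q|$ on $L\cup(v+L)$, then
$$
\int_\C|PQ'-P'Q|\,e^{-|z|^2}\,dA(z)\le C_\kappa e^{\kappa n}\big(\dist(P,\E)+e^{-n}\big).
$$
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $\kappa$. Put $\delta=\dist(P,\E)+e^{-n}\le2$ and $r=4\sqrt n$. Lemmas \ref{lem:positive} and \ref{lem:approx} ii) provide
$$
\tilde P=\sum_{|\nu_m|\le r}p_mk_{\nu_m},\qquad\tilde Q=\sum_{|\nu_m|\le r}q_mk_{\nu_m},
$$
with $|p_m|,|q_m|\lesssim1$ and $\|P-\tilde P\|_1+\|Q-\tilde Q\|_1\lesssim\delta$.

\textbf{Step a)} We turn the equality of magnitudes into an approximate holomorphic identity. Put $L_0=L$ and $L_\xi=v+L$. For $\rho\in\{0,\xi\}$ define
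$$
\tilde P^\rho=\sum_m\overline{p_m}\,e^{-2\pi im\cdot\rho}k_{\nu_m},
$$
and define $\tilde Q^\rho$ likewise. By \eqref{eq:gamma} and \eqref{eq:phase}, $\tilde P^\rho$ coincides on $L_\rho$ with the complex conjugate of $\tilde P$. Hence the exponential sum
$$
R_\rho(z):=\tilde P(z)\tilde P^\rho(z)-\tilde Q(z)\tilde Q^\rho(z)=\sum_mc_{m,\rho}\,e^{\bar\nu_mz}
$$
equals $|\tilde P|^2-|\tilde Q|^2$ on $L_\rho$. By \eqref{eq:point} we get $|R_\rho(z)|\lesssim\delta e^{|z|^2}$ on $L_\rho$. In addition, $|R_\rho(z)|\lesssim e^{2r|z|}$ on all of $\C$.

Let $\alpha=2-2s$, where $0<s<1/2$ and $1024s\le\kappa/3$. For $z\in L_\rho$, the two bounds give
$$
|R_\rho(z)|e^{-\alpha|z|^2/2}\lesssim
\begin{cases}\delta e^{64sr^2}\le\delta e^{\kappa n/3},&|z|\le8r,\\ e^{-|z|^2/4},&|z|>8r.\end{cases}
$$
The density of $L_\rho$ is $2/\pi>\alpha/\pi$, so Theorem \ref{thm:seip} i) yields $\|R_\rho\|_\alpha\lesssim e^{\kappa n/2}\delta$.

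The function $e^{\bar\nu z}$ is the reproducing kernel of $\F_\alpha$ at $\nu/\alpha$, and its norm is $e^{|\nu|^2/(2\alpha)}\ge e^{|\nu|^2/4}$. The lattice $\alpha^{-1}\Gamma$ has density $\alpha^2/(2\pi)<\alpha/\pi$. Theorem \ref{thm:seip} ii) therefore gives
\begin{equation}\label{eq:coeff}
|c_{m,\rho}|\lesssim e^{\kappa n/2}\,\delta\,e^{-|\nu_m|^2/4}.
\end{equation}

\textbf{Step b)} Fix $z\in\C$. We pass to the torus by setting
$$
a(\theta)=e^{-|z|^2/2}\sum_mp_m|k_{\nu_m}(z)|e^{2\pi im\cdot\theta},\qquad
b(\theta)=e^{-|z|^2/2}\sum_mq_m|k_{\nu_m}(z)|e^{2\pi im\cdot\theta}.
$$
These polynomials have degree at most $d$, where $2\le d\lesssim\sqrt n$. Replacing each exponential $w\mapsto e^{\bar\nu_mw}$ by $|e^{\bar\nu_mz}|e^{2\pi im\cdot\theta}$ respects products. Thus
$$
a(\theta)\overline{a(\rho-\theta)}-b(\theta)\overline{b(\rho-\theta)}=e^{-|z|^2}\sum_mc_{m,\rho}|e^{\bar\nu_mz}|e^{2\pi im\cdot\theta}.
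$$
By \eqref{eq:coeff}, the modulus of this expression is at most a constant times
$$
e^{\kappa n/2}\delta\sum_me^{-|z-\nu_m/2|^2}\lesssim e^{\kappa n/2}\delta .
$$
On the other hand,
$$
\tilde P\tilde Q'-\tilde P'\tilde Q=\frac12\sum_{m,m'}(p_mq_{m'}-p_{m'}q_m)(\bar\nu_{m'}-\bar\nu_m)k_{\nu_m}k_{\nu_{m'}} .
$$
Proposition \ref{prop:torus} now shows that, uniformly in $z$,
\begin{align*}
|(\tilde P\tilde Q'-\tilde P'\tilde Q)(z)|e^{-|z|^2}&\le r\sum_{m,m'}|\hat a(m)\hat b(m')-\hat a(m')\hat b(m)|\\
&\lesssim r^5d^{Cd}e^{\kappa n/2}\delta\lesssim e^{3\kappa n/4}\delta .
\end{align*}

\textbf{Step c)} For $|z|\le r$, \eqref{eq:point} shows that the Wronskians of $(P,Q)$ and $(\tilde P,\tilde Q)$ differ by at most a constant times $r\delta e^{|z|^2}$. By Step b), this disc contributes at most a constant times $e^{\kappa n}\delta$ to the integral.

For $|z|>r$, Cauchy's estimate gives $|PQ'-P'Q|\le2\cdot4^ne^{(|z|+1)^2/2}$. This region contributes at most a constant times $4^ne^{-r^2/4}\le e^{-n}$.
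\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Let $f,h\in M^\infty$ have the same samples. Put $D=|\det A|^{-1}$ and $c=(\pi D/2)^{1/2}$, and define $F(z)=Bf(z/c)$ and $H(z)=Bh(z/c)$. The map $z\mapsto c\bar z$ sends $A\Z^2$ to a lattice $L$ of covolume $\pi/2$. It sends $A\xi$ to a point $v$ whose coordinates in the corresponding basis of $L$ are $\xi$. Thus $|F|=|H|$ on $L\cup(v+L)$. Since $D\ge17$, we may multiply $f$ and $h$ by a common constant so that
\begin{equation}\label{eq:growth}
|F(z)|,|H(z)|\le\tfrac12e^{|z|^2/17}.
\end{equation}

It suffices to show that $W=FH'-F'H$ vanishes identically. In that case $F$ and $H$ are linearly dependent. They have the same modulus on $L$, which is a set of uniqueness for $\F_1$, so $F\sim H$ and $f\sim h$.

Suppose then that $W\ne0$. Put $\beta=15/17$, and let $\mathcal P_n$ be the space of polynomials of degree less than $n$, with the norm of $\F_\beta$. Consider the positive definite Hermitian form
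$$
N(G)=\int_\C|W(z)||G(z)|^2e^{-|z|^2}\,dA(z),\qquad G\in\mathcal P_n .
$$
Let $\Delta_n$ be its determinant in an orthonormal basis of $\mathcal P_n$. We derive incompatible bounds for $\Delta_n$.

\textbf{Step a)} We begin with the lower bound. Let $w_\ell z^\ell$ be the first non-zero term of the Taylor series of $W$, and let $G\in e_j^\beta+\operatorname{span}\{e_i^\beta:j<i<n\}$. The mean of $|WG^2|$ over the circle $|z|=t$ is at least $|w_\ell|\beta^jt^{2j+\ell}/j!$, by subharmonicity of $|WG^2/z^{2j+\ell}|$. Integrating in $t$ gives $N(G)\ge c_0\beta^j$, with $c_0>0$ independent of $j$ and $n$.

The determinant $\Delta_n$ is the product over $j$ of the minima of $N$ on these affine spaces, as one sees by applying the Gram--Schmidt process to $e_{n-1}^\beta,\dots,e_0^\beta$. Hence
\begin{equation}\label{eq:low}
\Delta_n\ge c_0^n\Big(\frac{225}{289}\Big)^{n(n-1)/4}.
\end{equation}

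\textbf{Step b)} Define $\mathcal T:\mathcal P_n\to\ell^2$ by $\mathcal TG=(\langle FG,\sigma e_j^{1/2}\rangle_1)_{j\ge0}$, and let $s_1\ge\dots\ge s_n$ be its singular values.

Let $G\in\mathcal P_n$ with $\|G\|_\beta=1$. By \eqref{eq:mult} and \eqref{eq:growth}, the functions $P=FG$ and $Q=HG$ have norm at most $1$ in $\F_1$. Since $\|G\|_{1/4}\le2^n$, they are bounded by $2^ne^{|z|^2/4}$, in view of \eqref{eq:point}. They have equal moduli on $L\cup(v+L)$, and their Wronskian is $WG^2$. Proposition \ref{prop:wronskian} and Lemma \ref{lem:approx} i) give, for every $\kappa>0$,
$$
N(G)\le C_\kappa'e^{\kappa n}\big(\|\mathcal TG\|_{\ell^2}+e^{-n}\big).
$$
Applying Hadamard's inequality in an orthonormal basis of singular vectors of $\mathcal T$, we obtain
\begin{equation}\label{eq:hadamard}
\Delta_n\le(2C_\kappa')^ne^{\kappa n^2}\prod_{i=1}^n\max(s_i,e^{-n}).
\end{equation}

\textbf{Step c)} It remains to estimate the singular values. By \eqref{eq:dual}, \eqref{eq:mult} and \eqref{eq:growth},
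$$
|\langle FG,\sigma K\rangle_1|\le\|FG\|_{1/2}\|\sigma K\|_2\lesssim\|G\|_{13/34}\|K\|_{3/2}
$$
for all polynomials $G,K$. Furthermore,
$$
e_i^\beta=(30/13)^{i/2}e_i^{13/34},\qquad e_j^{1/2}=3^{-j/2}e_j^{3/2}.
$$
The matrix of $\mathcal T$ therefore factors as $D_1\mathcal T'D_2$, where
$$
D_1=\operatorname{diag}(3^{-j/2})_{j\ge0},\qquad D_2=\operatorname{diag}\big((30/13)^{i/2}\big)_{0\le i<n},
$$
and $\|\mathcal T'\|\le C_1$ for a constant $C_1\ge1$ independent of $n$.

The product of the $k$ largest singular values of an operator is the norm of its $k$-th exterior power, so it is submultiplicative. Consequently, for $0\le k\le n$,
$$
s_1\cdots s_k\le C_1^k\,t_0\cdots t_{k-1},\qquad t_j:=3^{-j/2}(30/13)^{(n-1-j)/2}.
$$
Note that $t_j\ge e^{-n}$ for $0\le j<n$. Taking for $k$ the number of singular values exceeding $e^{-n}$, we find
$$
\prod_{i=1}^n\max(s_i,e^{-n})\le C_1^n\,t_0\cdots t_{n-1}=C_1^n\Big(\frac{10}{13}\Big)^{n(n-1)/4}.
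$$
Insert this into \eqref{eq:hadamard}, compare with \eqref{eq:low}, take $n^2$-th roots and let $n\to\infty$. The result is $225/289\le e^{4\kappa}\cdot10/13$ for every $\kappa>0$. This is false, because $225\cdot13=2925>2890=289\cdot10$. Hence $W=0$. \qed

\section{Spectrogram sampling at redundancy four}\label{sec:four}

A bandlimited function of one variable is determined, up to a phase and conjugation, by its modulus and the modulus of its derivative \cite{M}. Phase retrieval at rate four is known for polynomials \cite{BH} and, for generic signals, in Paley--Wiener spaces \cite{PYB}. To obtain a scheme that is invariant under a planar lattice, we represent $f$ by a bandlimited function of two variables and sample it along a periodic family of curves. The curves are bent so that they are analytic continuations of one another, and this ties their phases together. They arise from a Lee--Yang polynomial, of the kind used for a different purpose in \cite{KS}.

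\subsection{Bandlimited functions on a periodic curve}

Let $b(X)=(2X-1)/(2-X)$, which maps the unit circle onto itself with degree one. Throughout, $X=e^{2\pi ix}$. Let $y:\R\to\R$ be the real-analytic function with $e^{2\pi iy(x)}=b(X)$ and $y(0)=0$. Then
\begin{equation}\label{eq:y}
y(x+1)=y(x)+1,\qquad y'(x)=\frac{3X}{(2X-1)(2-X)} .
\end{equation}
The set $\Sigma=\{(x,y(x)+k):x\in\R,\ k\in\Z\}$ is invariant under $\Z^2$.

\begin{lemma}\label{lem:connected}
An entire function on $\C^2$ that vanishes on an arc of $\Sigma$ vanishes on all of $\Sigma$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is contained in the Riemann surface
$$
\{(x,y)\in\C^2:\ (2-e^{2\pi ix})e^{2\pi iy}=2e^{2\pi ix}-1\}.
$$
This surface is a covering of the connected domain $\{x\in\C:e^{2\pi ix}\ne2^{\pm1}\}$, and each fibre is a coset of $\Z$. A small loop around a point with $e^{2\pi ix}=1/2$ increases $y$ by one. Hence the surface is connected, and the identity theorem applies.
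\end{proof}

Let $R\subseteq\R^2$ be an open axis-parallel rectangle. We denote by $\mathcal B(R)$ the space of bounded continuous functions whose spectrum is a compact subset of $R$. By Bernstein's inequality, it is closed under differentiation.

\begin{lemma}\label{lem:curve}
Suppose that the sides of $R$ have lengths at most $N_1,N_2\in\N$, and put $N=N_1+N_2-1$.
\begin{enumerate}[i)]
\item Let $u_0,\dots,u_d\in\mathcal B(R)$, and let $\Omega\subseteq[0,1)$ have $N+2d$ elements. If the function $(x,t)\mapsto\sum_{j=0}^dy'(x)^ju_j(x,t)$ vanishes at all $(x,t)\in\Sigma$ with $x\in\Omega+\Z$, then it vanishes on $\Sigma$.
\item If $u_1,u_2\in\mathcal B(R)$ and $e^{2\pi iNx}u_1=u_2$ on $\Sigma$, then $u_2=0$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are strictly positive Schwartz functions with arbitrarily small spectrum, for example $|\psi|^2*|\psi|^2$ with $\psi\ne0$ a Schwartz function of small spectrum. After multiplying by one of them, we may assume that all $u_j$ are Schwartz functions.

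Let $u\in\mathcal B(R)$ be a Schwartz function, let $\zeta\in\R^2$, and put $p=(x,y(x))$. By Poisson summation,
$$
Z_\zeta u(x):=\sum_{k\in\Z^2}u(p+k)e^{-2\pi i\zeta\cdot(p+k)}=\sum_{m\in\Z^2}\hat u(\zeta+m)X^{m_1}b(X)^{m_2}.
$$
The indices $m$ with $\zeta+m\in R$ lie in a box of $N_1\times N_2$ integer points. Let $(\mu_1,\mu_2)$ be its lower left corner, which depends only on $R$ and $\zeta$. Then
\begin{equation}\label{eq:poly}
Z_\zeta u(x)=X^{\mu_1}b(X)^{\mu_2}(2-X)^{1-N_2}\,P_{\zeta,u}(X),
\end{equation}
where $P_{\zeta,u}$ is a polynomial of degree less than $N$.

i) Since $y'$ is $1$-periodic, the function $\sum_jy'(x)^jZ_\zeta u_j(x)$ vanishes on $\Omega$. By \eqref{eq:y} and \eqref{eq:poly}, it is a non-vanishing factor times a polynomial in $X$ of degree less than $N+2d$. It therefore vanishes for all $x$ and all $\zeta$. Taking Fourier coefficients in $\zeta$ proves the claim.

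ii) The hypothesis gives $X^NP_{\zeta,u_1}=P_{\zeta,u_2}$. Comparing degrees, we see that both polynomials are zero. So $Z_\zeta u_2=0$ for every $\zeta$, and $u_2=0$ on $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}

Let $\Lambda=n\Z\times\Z$, and put
$$
R=\big(-\tfrac{2n+1}4,\tfrac{2n+1}4\big)\times\big(-\tfrac34,\tfrac34\big).
$$
Choose a real function $w\in C_c^\infty((-\frac{2n+1}4,\frac{2n+1}4))$ that is positive on $[-\frac n2,\frac n2]$. Choose $\phi\in\mathcal S(\R)$ such that $\hat\phi\in C_c^\infty((-\frac34,\frac34))$ is non-negative, and positive on $[-\frac12,\frac12]$.

For $f\in M^\infty$ define
$$
f_j(x)=e^{2\pi injx}V_wf(nj,x),\qquad F(x,t)=\sum_{j\in\Z}\phi(t-j)f_j(x).
$$
The function $f_j$ is the Fourier transform of the compactly supported distribution $wf(\cdot+nj)$, and the $f_j$ are uniformly bounded on $\R$. Hence $F\in\mathcal B(R)$, and $F$ extends to an entire function on $\C^2$.

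\textbf{Step a)} We claim that $F|_\Sigma=0$ implies $f=0$. Indeed, for each $x$ the convolution of the bounded sequence $(f_j(x))_j$ with the summable sequence $(\phi(y(x)+j))_j$ is then zero. The Fourier series of the latter is
$$
\theta\mapsto\sum_{m\in\Z}\hat\phi(\theta+m)e^{2\pi i(\theta+m)y(x)} .
$$
It has no zeros when $x=0$, and hence none when $|x|$ is small. By Wiener's lemma, $f_j(x)=0$ for all $j$ and all small $|x|$. Since $f_j$ is entire, $wf(\cdot+nj)=0$ for all $j$, and so $f=0$.

\textbf{Step b)} We now choose the windows. Put $M=n+2$. For $x\in\R$ define Schwartz functions $g_x$ and $g_x^\dagger$ by
$$
\overline{g_x(t)}=\sum_{j\in\Z}\phi(y(x)-j)\,w(t-nj)\,e^{-2\pi i(t-nj)x},\qquad
\overline{g_x^\dagger(t)}=(\partial_x+i\pi M)\overline{g_x(t)} .
$$
Since $n$ is an integer, we have for all $k,l\in\Z$
\begin{align*}
V_{g_x}f(nk,l)&=F(x+l,y(x)+k),\\
V_{g_x^\dagger}f(nk,l)&=\big(\partial_1F+y'(x)\partial_2F+i\pi MF\big)(x+l,y(x)+k).
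\end{align*}
Take any sets $\Omega_1,\Omega_2\subseteq[0,1)$ with $2n+3$ and $2n+7$ elements, respectively. The family $\mathcal G$ consists of the $4n+10$ windows $g_x$, $x\in\Omega_1$, and $g_x^\dagger$, $x\in\Omega_2$.

\textbf{Step c)} Let $f,h\in M^\infty$ have the same samples, and let $F,H\in\mathcal B(R)$ be the associated functions. We have $|F|^2-|H|^2\in\mathcal B(2R)$. Likewise, the difference between $|\partial_1F+y'\partial_2F+i\pi MF|^2$ and the same expression for $H$ has the form $u_0+y'u_1+(y')^2u_2$ with $u_j\in\mathcal B(2R)$.

The sides of $2R$ have lengths $2n+1$ and $3$. So Lemma \ref{lem:curve} i) applies with $N=2n+3$, once with $d=0$ and once with $d=2$, and both differences vanish on $\Sigma$. In particular, the real-analytic functions $F_0(x)=F(x,y(x))$ and $H_0(x)=H(x,y(x))$ satisfy
\begin{equation}\label{eq:line}
|F_0|=|H_0|,\qquad|F_0'+i\pi MF_0|=|H_0'+i\pi MH_0|\qquad\text{on }\R .
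\end{equation}

If $F_0=0$, then also $H_0=0$, and Lemma \ref{lem:connected} and Step a) give $f=h=0$. Otherwise, on some interval we can write $F_0=\varrho e^{i\vartheta_1}$ and $H_0=\varrho e^{i\vartheta_2}$, with real-analytic $\varrho>0$, $\vartheta_1$ and $\vartheta_2$. The second equation in \eqref{eq:line} becomes
$$
(\vartheta_1'-\vartheta_2')(\vartheta_1'+\vartheta_2'+2\pi M)=0,
$$
so one of the two factors vanishes on the whole interval.

Suppose that the second factor vanishes. Then $e^{2\pi iMx}H_0=\tau\overline{F_0}$ on the interval, for a unimodular constant $\tau$. Lemma \ref{lem:connected}, applied to the entire function $e^{2\pi iMx}H(x,t)-\tau\overline{F(\bar x,\bar t)}$, gives $e^{2\pi iMx}H=\tau\overline F$ on $\Sigma$. Both $H$ and $\overline F$ belong to $\mathcal B(R)$, and the sides of $R$ have lengths at most $n+1$ and $2$. Lemma \ref{lem:curve} ii) with $N=M$ yields $F=0$ on $\Sigma$, a contradiction.

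Thus the first factor vanishes, and $H_0=\tau F_0$ on an interval, with $|\tau|=1$. By Lemma \ref{lem:connected}, $H-\tau F=0$ on $\Sigma$. Step a), applied to $h-\tau f$, shows that $h=\tau f$. \qed

\subsection{Lower bounds}

We use the following theorem of Heinosaari, Mazzarella and Wolf \cite{HMW}, see also \cite{BCMN}: a family of vectors that does phase retrieval in $\C^d$ has at least $4d-O(\log d)$ elements.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Lambda=\frac qp\Z\times\Z$ with $p,q\in\N$, and let $N\in\N$. The distributions
$$
f=\sum_{j\in\Z}c_j\delta_{j/N},\qquad c_{j+qN^2}=c_j,
$$
form a subspace of $M^\infty$ of dimension $qN^2$. For every Schwartz window $g$, the function $|V_gf(x,\omega)|$ has period $qN$ in $x$ and period $N$ in $\omega$. Its values on $\Lambda$ are thus determined by its values at the $pN^2$ points $(qk/p,l)$ with $0\le k<pN$ and $0\le l<N$.

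Phase retrieval on this subspace therefore requires $mpN^2\ge4qN^2-O(\log N)$. Letting $N\to\infty$ gives $mp/q\ge4$.
\end{proof}

\begin{remark}\label{rem:L2}
On $\lt$, the usual splitting argument \cite{BCMN} gives $mD(\Lambda)\ge2$ for arbitrary windows and lattices. Suppose that $mD(\Lambda)<2$, and let $\Lambda'\subseteq\Lambda$ be a sublattice of index two. As a module over the twisted group von Neumann algebra of $\Lambda'$, the space $\lt$ has dimension $1/D(\Lambda')>m$ \cite{R}, so it is not generated by $m$ vectors. Hence there is $u\ne0$ with $V_{g_j}u=0$ on $\Lambda'$ for all $j$. For $\lambda\in\Lambda\setminus\Lambda'$, the functions $u\pm\pi(\lambda)u$ have the same samples on $\Lambda$. They are not equivalent, because $\pi(\lambda)$ has no eigenvectors in $\lt$.
\end{remark}

\end{document}
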